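\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\h}{\mathscr H}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\HS}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\stat}{\hat{\mathbb S}}
\newcommand{\ind}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{assumpA}{Assumption $\mathbf{A_0}$}
\newtheorem*{assumpB}{Assumption $\mathbf{A_1}$}

\title{A Second-Moment Proof of the Minimax Optimality of\\ Regularized Kernel Stein Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

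\begin{abstract}
Hagrass, Sriperumbudur and Balasubramanian showed that a spectrally regularized kernel Stein discrepancy (KSD) test detects smooth alternatives at the minimax rate in $\chi^2$-divergence. Their proof compares a sample covariance operator with its population version from both sides, and it takes eight lemmas and three exponential inequalities. We prove their separation theorem, in all of its regimes, from two short lemmas and the inequalities of Markov and Chebyshev. The main step splits the covariance sample into two halves, which bounds the second moment of a random resolvent by the square of its mean. The argument needs weaker hypotheses and widens the range of smoothness in which the minimax rate is attained. We also include a short proof of the matching lower bound, with a necessary correction to its hypotheses.
\end{abstract}

\section{Introduction}
Let $X_1,\dots,X_n$ be drawn independently from a distribution $P$ on $\X$, and consider testing
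$$H_0:P=P_0\qquad\text{against}\qquad H_1:P\neq P_0 .$$
The KSD tests of \citet{CSG} and \citet{LLJ} use a positive definite kernel $K_0$ that has mean zero under $P_0$ and can be evaluated without the normalizing constant of $P_0$. Spectral regularization was shown to make other kernel tests minimax optimal by \citet{BLY} and \citet{HSLa,HSLb}. \citet{HSB}, cited below as HSB with the numbering of the arXiv version, brought it to the KSD. Their setting is harder for two reasons: $K_0$ is typically unbounded, and the covariance operator has to be estimated from $P$ instead of $P_0$.

The main theorem of HSB (Theorem 7.1, with the rates in Corollaries 4 and 5) gives conditions under which the regularized test has power tending to one. Its proof has the following ingredients.
\begin{itemize}
\item[\textsf{(I)}] A Bernstein inequality in Hilbert space, with an interpolation of moments, for unbounded kernels.
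\item[\textsf{(II)}] An operator Bernstein inequality, applied once for bounded kernels and again for bounded eigenfunctions.
\item[\textsf{(III)}] An exponential inequality for Rademacher chaos, to control the bootstrap threshold.
\item[\textsf{(IV)}] Two parallel sets of bounds on the mean, variance and threshold, normalized by the covariance of $P$ and of $P_0$ respectively.
\end{itemize}

The closest later work we know is \citet{HS}, which streamlines the power analysis of spectrally regularized permutation tests. It observes that the regularizer needs only a two-sided bound and no qualification condition, and we use the same simplification. That analysis assumes a bounded kernel and a domination condition between covariance operators. It still rests on a two-sided comparison of sample and population covariances, for regularization parameters at least of order $(\log n)/n$. It therefore covers neither the unbounded kernels nor the smallest regularization parameters of HSB. The proof below covers both and uses none of \textsf{(I)}--\textsf{(IV)}.

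\subsection{Minimax framework}
Alternatives are separated from $P_0$ by $\chi^2(P,P_0)=\|u\|^2_{L^2(P_0)}$, where $u=dP/dP_0-1$. They are smooth in the sense that $u$ lies in a ball of the range of $\Upsilon^\theta$, where $\Upsilon$ is the integral operator of $K_0$ on $L^2(P_0)$ and $\theta>0$. Following HSB, we say that a test attains the minimax rate $B_n$ if two statements hold. Its power tends to one along alternatives whose divergence $\Delta_n\to0$ satisfies $\Delta_n/B_n\to\infty$. When $\Delta_n/B_n\to0$, no test of asymptotic level $\alpha$ is consistent against all $\Delta_n$-separated alternatives. See \citet{IS} for background.

\subsection{Contributions}
\emph{(i)} We give a short proof of a separation theorem (Theorem~\ref{thm:main}) that contains the theorem of HSB (restated as Theorem~\ref{thm:hsb}). The power depends on the sample covariance through one signal term and one noise term. The signal is bounded with a single test function. The noise is a squared Hilbert--Schmidt norm of a resolvent. It can only increase, up to a constant, if each of its two factors is computed from a different half of the sample. The factors are then independent, so it suffices to bound the mean of a resolvent.

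\smallskip\noindent
\emph{(ii)} The resulting rates (Corollaries~\ref{cor:poly} and~\ref{cor:exp}) are at least as good as those in Corollaries 4 and 5 of HSB. For a bounded kernel, the optimal rate now holds for all $\theta\ge\frac12$, where HSB need at least $\theta>\frac23$.

\smallskip\noindent
\emph{(iii)} To make the optimality statement self-contained, we prove the lower bound (Theorem~\ref{thm:lower}). This part is Ingster's classical method, applied to a variant of the sparse perturbations of \citet{HSLb}.

\smallskip
Several of our tools are borrowed. Replacing matrix concentration by expectation bounds is the idea of \citet{MR}. They bound the expected \emph{trace} of the operator we study, and the first-moment part of Lemma~\ref{lem:halves} is an operator version of their Lemma 2. A trace bound alone gives the effective dimension $\N_1$, whereas the testing rate needs the smaller $\N_2$ (both defined below). The two-halves step closes this gap, and we have not seen it in the literature on kernel tests. Second-order resolvent expansions were used in kernel regression by \citet{LGZ}. Bounding a resampling threshold by two moments follows \citet{KBW}.

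\section{Definitions \& notation}
Let $\h$ be the reproducing kernel Hilbert space of $K_0$, with inner product $\inner{\cdot}{\cdot}$, and write $k_x=K_0(\cdot,x)$. Set
$$\Psi=\E_Pk_X,\qquad A=\E_P[k_X\otimes k_X],\qquad A_0=\E_{P_0}[k_X\otimes k_X].$$
For an operator $T$ we write $T_\lambda=T+\lambda I$ and $A_{0,\lambda}=A_0+\lambda I$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_{\rm op}$ and $\HS{\cdot}$, and $\preceq$ is the usual order on self-adjoint operators. Constants in $\lesssim$, $\asymp$ and $O_P$ do not depend on $n$.

We use two elementary facts. First, if $0\preceq S\preceq T$, then $\Tr(SU)\le\Tr(TU)$ for $U\succeq0$, hence $\HS{S}\le\HS{T}$, and also $T^{-1}\preceq S^{-1}$ when $S$ is invertible. Second, for invertible $S,T$ and $D=T-S$,
\begin{equation}\label{eq:res}
T^{-1}=S^{-1}-S^{-1}DS^{-1}+S^{-1}DT^{-1}DS^{-1}.
\end{equation}
This follows by substituting $T^{-1}=S^{-1}-T^{-1}DS^{-1}$ into the right side of $T^{-1}=S^{-1}-S^{-1}DT^{-1}$.

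\section{Power of KSD tests with spectral regularization}
The following assumption is in force throughout.

\begin{assumpA}
$\X$ is second countable, $K_0$ is continuous, $\E_{P_0}K_0(X,X)<\infty$, and $\E_{P_0}k_X=0$.
\end{assumpA}

Thus $\h$ is separable and $A_0$ is trace class. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its positive eigenvalues, with orthonormal eigenvectors $\sqrt{\lambda_i}\phi_i$. The $\phi_i$ are then orthonormal in $L^2(P_0)$, have mean zero, and satisfy $\Upsilon\phi_i=\lambda_i\phi_i$. Functions in $\ker A_0$ vanish $P_0$-almost everywhere, so
\begin{equation}\label{eq:mercer}
k_x=\sum_i\lambda_i\phi_i(x)\phi_i\qquad\text{for $P_0$-almost every }x.
\end{equation}
Define
$$\N_1(\lambda)=\sum_i\frac{\lambda_i}{\lambda_i+\lambda},\qquad
\N_2(\lambda)=\HS{A_0A_{0,\lambda}^{-1}},\qquad M=\sup_i\|\phi_i\|_\infty\in[1,\infty].$$
For fixed $R,c,\kappa>0$, the class $\PP_\theta$ consists of all $P\ll P_0$ such that $u=\sum_iu_i\phi_i$ and
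\begin{equation}\label{eq:class}
\sum_i\lambda_i^{-2\theta}u_i^2\le R^2,\qquad \E_PK_0(X,X)^r\le c\,r!\,\kappa^r\quad(r=3,4,\dots).
\end{equation}

The test splits the data into $X_1,\dots,X_{n_1}$ and $Z_1,\dots,Z_{n_2}$, with $n_1\asymp n_2\asymp n$. For a positive function $g_\lambda$, put
$$\hat A=\frac1{n_2}\sum_{i=1}^{n_2}k_{Z_i}\otimes k_{Z_i},\qquad G=g_\lambda(\hat A),\qquad h(x,y)=\inner{k_x}{Gk_y}.$$
The statistic and its wild bootstrap version are
$$\stat=\frac1{n_1(n_1-1)}\sum_{i\ne j}h(X_i,X_j),\qquad
\stat^\varepsilon=\frac1{n_1(n_1-1)}\sum_{i\ne j}\varepsilon_i\varepsilon_jh(X_i,X_j),$$
where the $\varepsilon_i$ are independent uniform signs. Fix $\alpha\in(0,1)$. The test rejects when $\stat\ge q$, where $q$ is the $(1-\alpha)$-quantile of $\stat^\varepsilon$ given the data.

All we require of the regularizer is that, for positive constants $c_1,c_2$,
\begin{equation}\label{eq:g}
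c_1\le(x+\lambda)g_\lambda(x)\le c_2\qquad(x\in\Gamma).
\end{equation}
This follows from conditions $(E_1)$, $(E_2)$ and $(E_4)$ of HSB. As is implicit there, the interval $\Gamma$ must contain the spectrum of $\hat A$ with probability tending to one. By \eqref{eq:class} and Chebyshev's inequality for $\Tr\hat A$, the interval $[0,1+(6c)^{1/3}\kappa]$ has this property.

From now on $P=P_n\in\PP_\theta$ and $\lambda=\lambda_n>0$. As in Theorem 7.1 of HSB, $\Delta=\Delta_n$ denotes $\chi^2(P_n,P_0)$. The effect of using $A$ in place of $A_0$ is measured by
$$\rho=\rho(\lambda)=\HS{A_{0,\lambda}^{-1/2}(A-A_0)A_{0,\lambda}^{-1/2}}.$$

\begin{theorem}[Separation boundary]\label{thm:main}
Put $d=\min\{\N_2(\lambda)+\rho,\ \lambda^{-1/2}\}$. Suppose that $\lambda\lesssim\Delta^{1/(2\theta)}$, that
\begin{equation}\label{eq:snr}
\frac{n\Delta}{(1+\rho)\,d}\to\infty,
\end{equation}
and that one of the following holds:
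\begin{enumerate}
\item[(a)] $n\lambda/\log n\to\infty$;
\item[(b)] $n\lambda\to\infty$ and $K_0(X,X)$ is essentially bounded under $P_0$;
\item[(c)] $M<\infty$ and $4M^2\N_1(a\lambda)\Delta\le1$ for some constant $a\ge1$.
\end{enumerate}
Then $P\{\stat\ge q\}\to1$.
\end{theorem}

To bound $\rho$ we use either $M<\infty$ or a moment condition under the null.

\begin{assumpB}
For some $v\in(2,\infty]$, the norm $\tilde\kappa$ of $x\mapsto K_0(x,x)$ in $L^v(P_0)$ is finite. We write $p=v/(v-1)$, with $p=1$ if $v=\infty$.
\end{assumpB}

Finite $v$ is Assumption $\mathbf{A_1}$ of HSB, and $v=\infty$ is equivalent to their $\mathbf{A_1'}$. Theorem~\ref{thm:main} gives their theorem in a few lines.

\begin{theorem}[HSB, Theorem 7.1]\label{thm:hsb}
Let $\tilde\theta=\min\{\theta,\xi\}$, where $\xi>0$ is the qualification of $g_\lambda$. Assume that $M<\infty$, or that $\mathbf{A_1}$ holds with finite $v$. Put
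$$C_\lambda=\begin{cases}M^2\N_1(\lambda),&M<\infty,\\ \N_1(\lambda)^{\frac{v-2}{2(v-1)}}(\kappa/\lambda)^{p},&\text{otherwise},\end{cases}
\qquad
D_\lambda=\begin{cases}\N_2^2(\lambda),&4C_\lambda\Delta<1,\\ \lambda^{-1},&\text{otherwise}.\end{cases}$$
Suppose that $\liminf\Delta\lambda^{-2\tilde\theta}>0$ and $n\Delta D_\lambda^{-1/2}/(1+\sqrt{C_\lambda\Delta})\to\infty$. Then $P\{\stat\ge q\}\to1$ in each of the following cases:
\begin{enumerate}
\item $\mathbf{A_1}$ holds and $\lambda\sqrt n\to\infty$;
\item $\mathbf{A_1}$ holds, $4C_\lambda\Delta<1$, and $n\lambda/\{(\N_1(\lambda)+C_\lambda\sqrt\Delta)\log n\}\to\infty$;
\item $M<\infty$ and $n\lambda/\log n\to\infty$;
\item $M<\infty$, $4C_\lambda\Delta<1$, $\inf_n\E_P\phi_1^2>0$, and $n/\{\N_1(\lambda)\log\N_1(\lambda)\}\to\infty$.
\end{enumerate}
\end{theorem}

The last two conditions in case 4 turn out to be unnecessary. Explicit rates follow under eigenvalue decay.

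\begin{corollary}\label{cor:poly}
Let $\lambda_i\lesssim i^{-\beta}$ with $\beta>1$, let $\Delta\to0$, and take $\lambda\asymp\Delta^{1/(2\theta)}$. Put $\gamma^*=2\theta+\frac1{2\beta}$. Then $P\{\stat\ge q\}\to1$ whenever $\Delta\,n^{2\theta/\gamma}\to\infty$, where:
\begin{enumerate}
\item under $\mathbf{A_1}$, $\gamma=\gamma^*$ if $\theta\ge\frac p2$, and $\gamma=\theta+\frac{p+1}2$ otherwise;
\item under $M<\infty$, $\gamma=\gamma^*$ if $\theta\ge\frac1{2\beta}$, and $\gamma=\max\{1,\theta+\frac1\beta\}$ otherwise.
\end{enumerate}
The value $\gamma=\gamma^*$ gives the rate $n^{-4\theta\beta/(4\theta\beta+1)}$.
\end{corollary}

\begin{corollary}\label{cor:exp}
Let $\lambda_i\lesssim e^{-\tau i}$ with $\tau>0$, let $\Delta\to0$, and take $\lambda\asymp\Delta^{1/(2\theta)}$. Then $P\{\stat\ge q\}\to1$ whenever $\Delta/B_n\to\infty$, where:
\begin{enumerate}
\item under $\mathbf{A_1}$, $B_n=\sqrt{\log n}/n$ if $\theta\ge\frac p2$, and $B_n=n^{-4\theta/(2\theta+p+1)}$ otherwise;
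\item under $M<\infty$, $B_n=\sqrt{\log n}/n$ for all $\theta>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
(i) Since $\PP_\theta$ is contained in $\PP_{\tilde\theta}$ with radius $R\lambda_1^{\theta-\tilde\theta}$, both corollaries also hold with $\tilde\theta$ in place of $\theta$, which is how HSB state them.

(ii) Smaller $\gamma$ is better. The table compares Corollary~\ref{cor:poly} with Corollary 4 of HSB. It omits their logarithmic factors, which only enlarge their rates, and $\theta_0=\max\{\frac23,\frac12+\frac1{4\beta}\}$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Assumption&Range&$\gamma$ in HSB&$\gamma$ here\\ \hline
$v=\infty$&$\theta<\frac12$&$2$&$\theta+1$\\
$v=\infty$&$\frac12\le\theta\le\theta_0$&$2$, \ $1+\frac1\beta$ \ or \ $2-\theta+\frac1{2\beta}$&$\gamma^*$\\
$v=\infty$&$\theta>\theta_0$&$\gamma^*$&$\gamma^*$\\
$M<\infty$&$\theta<\frac1{2\beta}$&$\max\{1,\theta+\frac12+\frac1{2\beta}\}$&$\max\{1,\theta+\frac1\beta\}$\\
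$M<\infty$&$\theta\ge\frac1{2\beta}$&$\gamma^*$&$\gamma^*$\\ \hline
\end{tabular}
\end{center}
In the second row, each of the three values is used only where it is at least $\gamma^*$. Likewise, for $v=\infty$, Corollary 5 of HSB has $B_n=n^{-\theta}$ when $\theta<\frac12$ and $B_n\ge(\log n)^2/n$ when $\frac12\le\theta\le\frac23$. In its other cases it agrees with Corollary~\ref{cor:exp}.

(iii) For finite $v$, our rates also imply those of Corollaries 7.2 and 7.3 of HSB, with one proviso. The second line of their Corollary 7.2(i) has to be replaced by its maximum with the minimax rate. As printed it can be faster than that rate, for example at $v=3$, $\beta=1.1$, $\theta=0.85$.
\end{remark}

The next result shows that the rates $n^{-4\theta\beta/(4\theta\beta+1)}$ and $\sqrt{\log n}/n$ cannot be improved. Let $J^2$ be the $P_0$-essential supremum of $x\mapsto\E_{P_0}K_0(x,Y)^2$. It is finite if $v=\infty$ or $M<\infty$.

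\begin{theorem}[Minimax separation]\label{thm:lower}
Let $P_0$ satisfy the moment bound in \eqref{eq:class} with $c/2$ in place of $c$. Let $\Delta=\Delta_n>0$ be a sequence for which one of the following holds:
\begin{enumerate}
\item $\lambda_i\asymp i^{-\beta}$ with $\beta>1$, $n^{4\theta\beta/(4\theta\beta+1)}\Delta\to0$, and either $J<\infty$ and $\theta\ge1$, or $M<\infty$ and $\theta\ge\frac1{4\beta}$;
\item $\lambda_i\asymp e^{-\tau i}$, $n\Delta/\sqrt{\log n}\to0$, and $J<\infty$.
\end{enumerate}
Then every sequence of tests of asymptotic level $\alpha$ has maximal Type II error at least $1-\alpha-o(1)$ over $\{P\in\PP_\theta:\chi^2(P,P_0)=\Delta\}$.
\end{theorem}

\begin{remark}
Theorem 6 of HSB asks only that $\E_{P_0}K_0(x,Y)^2$ be finite for each $x$, and it lists no condition in the exponential case. Its proof uses $J<\infty$ and the moment bound under $P_0$, and some such strengthening is necessary. Take $\X=\ell^2$, $K_0(x,y)=\sum_ix_iy_i$, and $P_0$ centered Gaussian with covariance $\operatorname{diag}(\lambda_i)$. The moment bound holds for suitable $c,\kappa$, and $\E_{P_0}K_0(x,Y)^2<\infty$ for every $x$. But every $u=\sum_iu_i\phi_i$ is a centered Gaussian variable, so $u\ge-1$ forces $u=0$. There are then no alternatives at all.
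\end{remark}

\section{Discussion}
The power of the regularized test does not depend on $\hat A$ being close to $A$. It needs $\hat A_\lambda$ to be not too large in one fixed direction, and $\hat A_\lambda^{-1}$ to be not too large in a weighted Hilbert--Schmidt norm. Both statements follow from expectation bounds. The price is that our bound on the Type II error decays only polynomially in the ratio \eqref{eq:snr}, as does that of HSB. We have not revisited the calibration of the bootstrap under $H_0$, which HSB treat separately for fixed $\lambda$ and $n_2$, nor their result on the unregularized test.

\section{Proofs}
The proofs use Lemmas~\ref{lem:halves} and~\ref{lem:change}, which are proved in Section~\ref{sec:tech}.

\subsection{Proof of Theorem~\ref{thm:main}}
Since $\Delta\le R^2\lambda_1^{2\theta}$, we have $\lambda\lesssim1$. Therefore
\begin{equation}\label{eq:one}
\N_1(\lambda)\ge\N_2(\lambda)\ge\frac{\lambda_1}{\lambda_1+\lambda}\gtrsim1\qquad\text{and}\qquad d\gtrsim1.
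\end{equation}

\paragraph{Step 1: reduction to a ratio.}
Condition on $Z_1,\dots,Z_{n_2}$ and put
$$\zeta=\inner{\Psi}{G\Psi},\qquad\sigma=\HS{A^{1/2}GA^{1/2}},\qquad\eta=\frac{\sigma}{n_1\zeta}.$$
Here $\zeta>0$ because $\Psi=\sum_i\lambda_iu_i\phi_i\ne0$. We have $\E\stat=\zeta$ and $\E h(X_1,X_2)^2=\Tr(GAGA)=\sigma^2$. Moreover,
$$\E\big(\E[h(X_1,X_2)\mid X_1]\big)^2=\inner{G\Psi}{AG\Psi}\le\|G^{1/2}AG^{1/2}\|_{\rm op}\,\zeta\le\sigma\zeta.$$
The variance formula for a $U$-statistic of order two and the orthogonality of the products $\varepsilon_i\varepsilon_j$, $i<j$, give
$$\operatorname{Var}\stat\le\frac{4\sigma\zeta}{n_1}+\frac{4\sigma^2}{n_1^2},\qquad
\E(\stat^\varepsilon)^2=\frac{2\sigma^2}{n_1(n_1-1)}\le\frac{4\sigma^2}{n_1^2}.$$
If $q>\zeta/2$, then $\stat^\varepsilon>\zeta/2$ with probability more than $\alpha$ given the data. Hence, by Chebyshev's inequality and still given the $Z_i$,
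$$P\{\stat<q\}\le P\{\stat\le\zeta/2\}+\alpha^{-1}P\{\stat^\varepsilon>\zeta/2\}\le16\eta+32\eta^2/\alpha.$$
By bounded convergence it suffices to show that $\eta\to0$ in probability. By \eqref{eq:g}, we have $c_1\hat A_\lambda^{-1}\preceq G\preceq c_2\hat A_\lambda^{-1}$ with probability tending to one. In view of \eqref{eq:snr}, it remains to prove that
\begin{equation}\label{eq:goal}
\frac1{\inner{\Psi}{\hat A_\lambda^{-1}\Psi}}=O_P\Big(\frac{1+\rho}{\Delta}\Big)
\qquad\text{and}\qquad
\HS{A^{1/2}\hat A_\lambda^{-1}A^{1/2}}=O_P(d).
\end{equation}

\paragraph{Step 2: the signal.}
Let $f=A_{0,\lambda}^{-1}\Psi$ and $s=\inner{\Psi}{f}=\sum_i\frac{\lambda_i}{\lambda_i+\lambda}u_i^2$. Put $\nu=(\Delta/2R^2)^{1/(2\theta)}$, so that $\nu\gtrsim\lambda$. By \eqref{eq:class}, $\sum_{\lambda_i<\nu}u_i^2\le\nu^{2\theta}R^2=\Delta/2$. Hence $s\ge\frac{\nu}{\nu+\lambda}\cdot\frac\Delta2\gtrsim\Delta$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:change}(i) give
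$$s^2\le\inner{\Psi}{\hat A_\lambda^{-1}\Psi}\inner{f}{\hat A_\lambda f},\qquad
\E\inner{f}{\hat A_\lambda f}=\inner{f}{A_\lambda f}\le(1+\rho)s.$$
So the first quantity in \eqref{eq:goal} has mean at most $(1+\rho)/s$, and Markov's inequality applies.

\paragraph{Step 3: the noise.}
We use the notation $m,L,Q_t$ of Lemma~\ref{lem:halves}. The goal is $\HS{Q_0}=O_P(d)$. By Lemma~\ref{lem:change}(ii) and \eqref{eq:class}, $\HS{AA_\lambda^{-1}}\lesssim d$. So Lemma~\ref{lem:halves} gives $\HS{Q_t}=O_P(d)$ as soon as $m\E[L^2\ind_{\{L>1\}}]$ is bounded.

In cases (a) and (b) take $t=0$, so that $L=K_0(Z,Z)/(m\lambda)$. In case (b), $L\le1$ almost surely for large $n$. In case (a), with $r=\lceil\log m\rceil$ and $n$ large,
$$m\E[L^2\ind_{\{L>1\}}]\le m\E L^r\le cm\Big(\frac{r\kappa}{m\lambda}\Big)^r\le cme^{-r}\le c.$$

In case (c) take $t=a/(m\Delta)$. Then $td\to0$ by \eqref{eq:snr}, and in particular $t\le1$ for large $n$. Lemma~\ref{lem:change}(iii) gives $\rho(a\lambda)\le\frac12$, so by Lemma~\ref{lem:change}(i),
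$$\lambda I+tA\succeq tA_\lambda\succeq\frac taA_{a\lambda}\succeq\frac t{2a}A_{0,a\lambda}.$$
By \eqref{eq:mercer}, $\inner{k_Z}{A_{0,a\lambda}^{-1}k_Z}\le M^2\N_1(a\lambda)$ almost surely. Hence $L\le2M^2\N_1(a\lambda)\Delta<1$, and $\HS{Q_t}=O_P(d)$.

Finally we remove the extra regularization. Since $td\to0$, we have $t\|Q_t\|_{\rm op}\le\frac12$ with probability tending to one. This inequality says that $tA\preceq\frac12(\hat A_\lambda+tA)$. It implies $\hat A_\lambda\succeq\frac12(\hat A_\lambda+tA)$, and so $Q_0\preceq2Q_t$. This proves \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:hsb}}
Since $\Delta$ is bounded and $\tilde\theta\le\theta$, we have $\lambda\lesssim\Delta^{1/(2\tilde\theta)}\lesssim\Delta^{1/(2\theta)}$. So \eqref{eq:one} holds, and Lemma~\ref{lem:change}(iii) gives $\rho^2\lesssim C_\lambda\Delta$. If $4C_\lambda\Delta<1$, then $\rho\lesssim1\lesssim\N_2(\lambda)$. Thus $d\lesssim D_\lambda^{1/2}$ for either value of $D_\lambda$, and \eqref{eq:snr} follows. Cases 1--3 imply (a), using $\N_1(\lambda)\gtrsim1$ in case 2. Case 4 implies (c) with $a=1$.\qed

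\subsection{Proof of Corollaries~\ref{cor:poly} and~\ref{cor:exp}}
Comparison with an integral gives $\N_2^2(\lambda)\le\N_1(\lambda)\lesssim\lambda^{-1/\beta}$ under polynomial decay, and $\N_2^2(\lambda)\le\N_1(\lambda)\lesssim\log(1/\lambda)$ under exponential decay. Since $\Delta\asymp\lambda^{2\theta}$, the condition $\Delta n^{2\theta/\gamma}\to\infty$ means $n\lambda^\gamma\to\infty$. Whenever $\rho\lesssim1$, condition \eqref{eq:snr} reduces to $n\Delta/\N_2(\lambda)\to\infty$. This follows from $n\lambda^{\gamma^*}\to\infty$ in the polynomial case, and from $n\Delta/\sqrt{\log n}\to\infty$ in the exponential case.

\emph{Part 1.} Lemma~\ref{lem:change}(iii) gives $\rho\lesssim\lambda^{\theta-p/2}$. If $\theta\ge p/2$, then $\rho\lesssim1$. If $\theta<p/2$, then $d\le\lambda^{-1/2}$ shows that the ratio in \eqref{eq:snr} is at least of order $n\lambda^{\theta+(p+1)/2}$. In both cases \eqref{eq:snr} holds. The assumed rate makes $n\lambda$ grow at least like a power of $n$, which gives (a), except possibly under exponential decay with $\theta=\frac12$ and $v=\infty$. There (b) applies.

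\emph{Part 2.} Now $\rho^2\le M^2\N_1(\lambda)\Delta$. Under exponential decay this tends to zero, so $\rho\lesssim1$ and (c) holds with $a=1$. Under polynomial decay, $\N_1(a\lambda)\Delta\lesssim a^{-1/\beta}\lambda^{2\theta-1/\beta}$ uniformly in $a\ge1$. If $\theta\ge\frac1{2\beta}$, then $\rho\lesssim1$ and (c) holds for a large constant $a$. If $\theta<\frac1{2\beta}$, then $1+\rho\lesssim\lambda^{\theta-1/(2\beta)}$ and $d\lesssim\lambda^{-1/(2\beta)}$. The ratio in \eqref{eq:snr} is then at least of order $n\lambda^{\theta+1/\beta}$. Also (b) holds, because $\gamma\ge1$ and $K_0(x,x)\le M^2\sum_i\lambda_i$ almost everywhere by \eqref{eq:mercer}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Divide $\{1,\dots,b^2\}$ into $b$ blocks of size $b$. Choose an index $I_j$ uniformly and independently in each block, and put $u_I=\sqrt{\Delta/b}\,\sum_{j=1}^b\phi_{I_j}$. Then $u_I$ has mean zero and $\|u_I\|^2_{L^2(P_0)}=\Delta$. Writing $u_I=\Upsilon(\Upsilon^{-1}u_I)$ for the second bound below, we have, almost everywhere,
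$$\|\Upsilon^{-\theta}u_I\|_{L^2(P_0)}\le\sqrt\Delta\,\lambda_{b^2}^{-\theta},\qquad
|u_I|\le J\sqrt\Delta\,\lambda_{b^2}^{-1},\qquad |u_I|\le M\sqrt{b\Delta}.$$
Take $b=\lfloor\delta\Delta^{-1/(4\theta\beta)}\rfloor$ in case 1 and $b=\lfloor\delta\sqrt{\log(1/\Delta)}\rfloor$ in case 2. Then $\lambda_{b^2}\gtrsim\delta^{-2\beta}\Delta^{1/(2\theta)}$ and $\lambda_{b^2}\gtrsim\Delta^{\tau\delta^2}$, respectively. For a small constant $\delta$ and large $n$, the first bound is at most $R$, and one of the other two is at most $1$. Hence $dP_I=(1+u_I)\,dP_0$ defines a member of $\PP_\theta$. The assumption on $\Delta$ also gives $n\Delta/b\to0$.

Let $I'$ be an independent copy of $I$. The number $W$ of blocks with $I_j=I'_j$ is binomial with parameters $b$ and $1/b$. Therefore
$$\E_{P_0^n}\Big(\E_I\frac{dP_I^n}{dP_0^n}\Big)^2=\E\Big(1+\frac{\Delta W}b\Big)^n\le\E e^{n\Delta W/b}\le\exp\big(e^{n\Delta/b}-1\big)\to1.$$
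So the mixture $\E_IP_I^n$ approaches $P_0^n$ in total variation. The average power of any test against the $P_I$ then exceeds its level by at most $o(1)$.\qed

\section{Technical results}\label{sec:tech}
In both lemmas $P\in\PP_\theta$ and $\lambda>0$ are arbitrary.

\begin{lemma}[Two halves]\label{lem:halves}
Let $m=\lfloor n_2/2\rfloor\ge1$, $t\ge0$ and $Z\sim P$. Put
$$\Lambda=\lambda I+tA,\qquad L=\frac1m\inner{k_Z}{\Lambda^{-1}k_Z},\qquad Q_t=A^{1/2}(\hat A+\Lambda)^{-1}A^{1/2}.$$
Then
$$\big(\E\HS{Q_t}^2\big)^{1/2}\le6\HS{AA_\lambda^{-1}}+3m\,\E[L^2\ind_{\{L>1\}}].$$
\end{lemma}

\begin{proof}
Let $\hat A'$ and $\hat A''$ be the sample covariance operators of two disjoint blocks of $m$ of the $Z_i$. Define $Q'$ and $Q''$ from them in the same way as $Q_t$. Since $n_2\le3m$, the operator $\hat A$ dominates both $\hat A'/3$ and $\hat A''/3$. So $Q_t\preceq3Q'$ and $Q_t\preceq3Q''$. As $Q'$ and $Q''$ are independent and identically distributed,
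\begin{equation}\label{eq:halves}
\E\Tr(Q_t^2)\le9\,\E\Tr(Q'Q'')=9\HS{\E Q'}^2 .
\end{equation}

Apply \eqref{eq:res} with $S=A+\Lambda$, $T=\hat A'+\Lambda$ and $D=\hat A'-A$. Since $\E D=0$ and $T^{-1}\preceq\Lambda^{-1}$,
$$\E T^{-1}\preceq S^{-1}+S^{-1}\E[D\Lambda^{-1}D]S^{-1}.$$
The operator $D$ is an average of $m$ independent centered terms, so
$$\E[D\Lambda^{-1}D]=\E[L\,k_Z\otimes k_Z]-\tfrac1mA\Lambda^{-1}A\preceq A+\E[L\ind_{\{L>1\}}k_Z\otimes k_Z].$$
Now $S^{-1}AS^{-1}\preceq S^{-1}\preceq A_\lambda^{-1}$. With $y=A^{1/2}S^{-1}k_Z$ we obtain
$$\E Q'\preceq2AA_\lambda^{-1}+\E[L\ind_{\{L>1\}}\,y\otimes y].$$
Finally, $\HS{y\otimes y}=\|y\|^2\le\inner{k_Z}{S^{-1}k_Z}\le mL$. Take Hilbert--Schmidt norms and use \eqref{eq:halves}.
\end{proof}

\begin{lemma}[Change of measure]\label{lem:change}
With $\rho=\rho(\lambda)$ and $\Delta=\chi^2(P,P_0)$, the following hold.
\begin{enumerate}
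\item[(i)] $(1-\rho)A_{0,\lambda}\preceq A_\lambda\preceq(1+\rho)A_{0,\lambda}$.
\item[(ii)] $\HS{AA_\lambda^{-1}}\le\min\{\N_2(\lambda)+\rho,\ (\Tr A/\lambda)^{1/2}\}$.
\item[(iii)] $\rho^2\le(\tilde\kappa/\lambda)^p\Delta$ under $\mathbf{A_1}$, and $\rho^2\le M^2\N_1(\lambda)\Delta$ if $M<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=A_{0,\lambda}^{-1/2}(A-A_0)A_{0,\lambda}^{-1/2}$. Part (i) restates $\|F\|_{\rm op}\le\HS{F}=\rho$.

(ii) Apply \eqref{eq:res} with $S=A_{0,\lambda}$ and $T=A_\lambda$, and drop its last term, which is positive. This gives
$$0\preceq AA_\lambda^{-1}=I-\lambda A_\lambda^{-1}\preceq A_0A_{0,\lambda}^{-1}+\lambda A_{0,\lambda}^{-1/2}FA_{0,\lambda}^{-1/2}.$$
The first bound follows because $\lambda\|A_{0,\lambda}^{-1}\|_{\rm op}\le1$. The second follows from $(x/(x+\lambda))^2\le x/\lambda$.

(iii) Let $X\sim P_0$, $w=A_{0,\lambda}^{-1/2}k_X$ and $\ell=\|w\|^2$. Then $F=\E[u(X)\,w\otimes w]$ and $\E[w\otimes w]\preceq I$. For an operator $U$ with $\HS{U}\le1$, put $z=\|Uw\|^2$, so that $z\le\ell$ and $\E z\le1$. By the Cauchy--Schwarz inequality, and then H\"older's inequality for the sub-probability measure $z\,dP_0$,
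$$\Tr(UF)^2=\big(\E[u(X)\inner{w}{Uw}]\big)^2\le\Delta\,\E[\ell z]\le\Delta\big(\E[\ell^{v-1}z]\big)^{\frac1{v-1}}\le\Delta\|\ell\|_{L^v(P_0)}^p.$$
For $v=\infty$ the last bound follows directly from $\E z\le1$. Taking the supremum over $U$ gives $\rho^2\le\Delta\|\ell\|^p_{L^v(P_0)}$. The first claim now follows from $\ell\le K_0(X,X)/\lambda$. For the second, take $v=\infty$ and note that \eqref{eq:mercer} gives $\ell=\sum_i\frac{\lambda_i}{\lambda_i+\lambda}\phi_i(X)^2\le M^2\N_1(\lambda)$ almost surely.
\end{proof}

\end{document}
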